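\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,mathpartir,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\dt}[1]{\textbf{\emph{#1}}}
\newcommand{\rn}[1]{\textsc{#1}}
\newcommand{\sep}{\mathbin{\mid}}
\newcommand{\rspec}[2]{#1\mathrel{\approx\!\!>}#2}
\newcommand{\spec}[2]{#1\leadsto #2}
\newcommand{\shift}{\Rrightarrow}
\newcommand{\imp}{\Rightarrow}
\newcommand{\means}[1]{\llbracket #1\rrbracket}
\newcommand{\skipc}{\mathsf{skip}}
\newcommand{\hav}[1]{\mathsf{hav}\ #1}
\newcommand{\ifgc}[1]{\mathsf{if}\ #1\ \mathsf{fi}}
\newcommand{\dogc}[1]{\mathsf{do}\ #1\ \mathsf{od}}
\newcommand{\gcto}{\to}
\newcommand{\gcsep}{\mathbin{\talloblong}}
\newcommand{\lft}[1]{\langle #1]}
\newcommand{\rgt}[1]{[#1\rangle}
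\newcommand{\Agr}{\mathbb{A}}
\newcommand{\enab}{\mathsf{enab}}
\newcommand{\wl}{\mathsf{wl}}
\newcommand{\wrt}{\mathsf{wr}}
\newcommand{\nxt}{{\bigcirc}}
\newcommand{\true}{\mathit{true}}
\newcommand{\false}{\mathit{false}}
\newcommand{\an}{\mathit{an}}
\newcommand{\pick}{\mathit{pick}}
\newcommand{\step}{\mathit{step}}
\newcommand{\nest}{\mathit{nest}}
\newcommand{\flt}{\mathit{flat}}
\newcommand{\cP}{\mathcal{P}}\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}\newcommand{\cW}{\mathcal{W}}
\newcommand{\bP}{\mathbf{P}}\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bA}{\mathbf{A}}\newcommand{\bB}{\mathbf{B}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\RHLat}{\ensuremath{\mathrm{RHL}^{@}}}

\title{Alignment completeness with and without rewriting}
\author{Claude}
\date{Autonomous unpublished manuscript}

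\begin{document}
\maketitle

\begin{abstract}
A relational Hoare logic is alignment complete if every proof based on an annotated product automaton can be replayed in the logic with essentially the same assertions. Nagasamudram, Banerjee and Naumann proved this for a $\forall\forall$ logic RHL+ and, when the existential program is control deterministic, for a $\forall\exists$ logic ERHL+. Their proofs compile each program to a single loop driven by a ghost program counter. They conjectured that control determinacy can be dropped after strengthening two rules, and asked for a technique that preserves program structure. We prove that ERHL+ is alignment complete without control determinacy and with no change to its rules. We then obtain alignment completeness for both kinds of property with no rewriting, no ghost variables and no side hypotheses, in a logic whose assertions name the code that remains on the right. Finally, we show that ordinary rules cannot achieve this. No finite set of sound schematic rules for the usual $\forall\forall$ judgment is alignment complete, even with unrestricted KAT rewriting. In RHL+ and ERHL+, some proofs must rewrite a ghost variable into a guard.
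\end{abstract}

\section{Introduction}\label{sec:intro}

Showing that two programs are equivalent, or that one refines the other, is usually easiest when their executions are suitably aligned. An alignment can be given by a product automaton, which is then annotated in the style of Floyd~\cite{Floyd}. It can also be implicit in a derivation in a relational Hoare logic (\dt{RHL})~\cite{Francez,Benton}. A good alignment may need only linear arithmetic where a poor one needs much more~\cite{Shemer}. So it matters whether a logic is \emph{alignment complete}~\cite{NN21}, that is, whether it can reproduce every automaton-based proof without stronger assertions.

The most general results we know of are due to Nagasamudram, Banerjee and Naumann~\cite{NBN}. They consider $\forall\forall$ properties, about all pairs of terminated runs, and $\forall\exists$ properties, where each left run must be matched by some right run. Their Theorem~7.1 says that the $\forall\forall$ logic RHL+ is alignment complete. Their Theorem~9.10 says the same of the $\forall\exists$ logic ERHL+, provided the right program is \dt{control deterministic}: the guards of each of its conditionals and loops are mutually exclusive. Both proofs add a ghost program counter and use Kleene algebra with tests (\dt{KAT})~\cite{Kozen} to rewrite each program into one loop. Three challenges remain.

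\underline{Challenge:} Remove control determinacy. The rules of ERHL+ require a proof for every enabled branch on the right, although one successful branch should be enough. In \cite[\S8.1]{NBN} it is conjectured that two stronger rules would repair this. We show that the original rules suffice.

\underline{Challenge:} Preserve the structure of the programs. It is posed as an open problem in \cite[\S11]{NBN} to prove alignment completeness with as little rewriting as possible. We show that no rewriting is needed if an assertion may say which part of the right program is still to run.

\underline{Challenge:} Determine whether the usual judgment would do as well. One might hope to extend RHL+ with a few more loop rules and dispense with the program counter. We show that this is impossible, by a lower bound that applies to all schematic rules at once.

\medskip
\underline{Technical contributions}:
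\begin{itemize}
\item ERHL+ is alignment complete without control determinacy (Theorem~\ref{thm:erhl}).
\item A logic \RHLat{} without rewriting or ghost variables is alignment complete for $\forall\forall$ and $\forall\exists$ (Theorem~\ref{thm:at}). Neither control determinacy nor the finite support hypothesis of~\cite{NBN} is needed. The derivation follows the syntax of the programs and has $O(|c|\cdot|c'|)$ steps.
\item Take all sound schematic $\forall\forall$ rules that mention at most $\ell$ loops per side, together with KAT rewriting. This logic is not alignment complete for programs with $\ell+1$ loops (Theorem~\ref{thm:lower}).
\item RHL+ and ERHL+ cease to be alignment complete if ghost variables are kept out of guards (Corollary~\ref{cor:ghost}).
\end{itemize}

\paragraph{Outline.}
Section~\ref{sec:overview} explains the ideas by example. Sections~\ref{sec:logics} and~\ref{sec:aut} recall the logics and the automata. Sections~\ref{sec:erhl}, \ref{sec:at} and~\ref{sec:lower} take up the three challenges in turn. Sections~\ref{sec:related} and~\ref{sec:future} cover related and future work, and Section~\ref{sec:concl} concludes.

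\section{Overview}\label{sec:overview}

\paragraph{Choosing a branch with a havoc.}
Suppose the right program is $\ifgc{\true\gcto x:=0\gcsep\true\gcto x:=1}$ and only its first branch establishes the postcondition. ERHL+ lets the prover choose the result of a havoc on the right, so we prefix the program with $\hav z$ for a ghost variable $z$. We would like to rewrite the result to
\[ d_1:\quad \hav z;\ \ifgc{z=0\gcto x:=0\gcsep z\neq0\gcto x:=1}. \]
KAT does not allow this, because $d_1$ lacks the trace in which $z$ is nonzero and $x$ is set to $0$. But the missing traces are exactly those of
\[ d_2:\quad \hav z;\ \ifgc{z\neq0\gcto x:=0\gcsep z=0\gcto x:=1}. \]
So we may rewrite to $\ifgc{\true\gcto d_1\gcsep\true\gcto d_2}$. Both branches must now be verified, and in each of them a suitable $z$ leads to $x:=0$.

\paragraph{Two programs with different loop structure.}
Our running example, for $\ell\geq1$ and $1\leq j\leq\ell$, is
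\[
\begin{array}{ll}
\step: & x:=x+y;\ w:=w-u\\
B_j: & x:=x+2j\cdot y;\\
 & \dogc{w>0\land b\neq0\gcto\step\ \gcsep\ b\neq0\gcto b:=0};\\
 & x:=x-2j\cdot y;\ b:=1\\
\nest_\ell: & \dogc{w>0\gcto\step\ \gcsep\ w>0\gcto B_1\ \gcsep\cdots\gcsep\ w>0\gcto B_\ell}\\
\flt: & \dogc{w>0\gcto\step}
\end{array}
\]
Here $2j$ is a literal. Writing $\Agr x$ for agreement on $x$, the goal is
\begin{equation}\label{eq:goal}
\nest_\ell\sep\flt:\rspec{\Agr u\land\Agr w\land\Agr x\land\Agr y}{\Agr x}.
\end{equation}
An automaton proves this by aligning the executions of $\step$. Inside the loop of $B_j$, the left value of $x$ exceeds the right value by $2j\cdot y$. All the assertions are linear.

\paragraph{Naming the remaining code.}
In \RHLat{} one writes an ordinary Hoare proof of $\nest_\ell$. Its assertions have the form $\cP@k$, meaning that $\cP$ relates the stores and $k$ remains to be run on the right. The rule of consequence may advance the right program. For the example, every loop invariant has the form $\cP@\flt$, and $\flt$ is advanced by one iteration for each $\step$ on the left.

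\paragraph{Why ordinary rules fail.}
The variable $x$ accumulates the product of $y$ and an iteration count. A linear assertion can therefore track the difference between the two values of $x$ only while the counts are close. As $\flt$ cannot stop early, a proof has to follow both runs through all the loops of $\nest_\ell$ together. A rule that mentions only $\ell$ loops must then confuse two of the $\ell+1$ source loops, which have different offsets.

\section{The programming language and its relational Hoare logics}\label{sec:logics}

The definitions in this section are from~\cite{NBN}. Commands and primitive commands are
\[ c::=a\mid c;c\mid\ifgc{gcs}\mid\dogc{gcs}\qquad\qquad a::=\skipc\mid x:=e\mid\hav x \]
where $gcs$ is a nonempty list of guarded commands $e\gcto c$. The disjunction of its guards is $\enab(gcs)$, which must be valid in the case of a conditional. A store maps variables to integers, expressions are total, and $\hav x$ sets $x$ to any integer. We write $\means c\,s\,t$ if $c$ can terminate in $t$ from $s$.

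Assertions are arbitrary relations on stores, written in logical notation. We write $\lft e$ and $\rgt e$ for $e$ evaluated in the left and right store. We work in one of two \dt{modes}. The judgment $c\sep c':\rspec\cP\cQ$ is valid if, whenever $(s,s')\in\cP$ and $\means c\,s\,t$, we have $(t,t')\in\cQ$ for every $t'$ (mode $\forall\forall$), or for some $t'$ (mode $\forall\exists$), with $\means{c'}\,s'\,t'$.

Let $\wl(a,\cP)$ be the weakest precondition of $a$ on the left. It is $\cP$ for skip, a substitution instance for assignment, and a universal quantification for havoc. Define $\wrt(a,\cP)$ likewise for the right, except that in mode $\forall\exists$ havoc gives an existential quantification.

\begin{figure}[t]
\begin{footnotesize}
\begin{mathpar}
\inferrule[Left]{ }{a\sep\skipc:\rspec{\wl(a,\cP)}{\cP}}

\inferrule[Right]{ }{\skipc\sep a:\rspec{\wrt(a,\cP)}{\cP}}

\inferrule[False]{ }{c\sep c':\rspec{\false}{\cQ}}

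\inferrule[Seq]{c\sep c':\rspec\cP\cR\\ d\sep d':\rspec\cR\cQ}{c;d\sep c';d':\rspec\cP\cQ}

\inferrule[If]{d\sep d':\rspec{\cP\land\lft e\land\rgt{e'}}{\cQ}}{\ifgc{gcs}\sep\ifgc{gcs'}:\rspec\cP\cQ}

\inferrule[Do]{{\begin{array}{l}
d\sep\skipc:\rspec{\cQ\land\lft e\land\cL}{\cQ}\qquad
\skipc\sep d':\rspec{\cQ\land\rgt{e'}\land\cR}{\cQ}\\
d\sep d':\rspec{\cQ\land\lft e\land\rgt{e'}\land\neg\cL\land\neg\cR}{\cQ}\\
\cQ\imp(\lft G\Leftrightarrow\rgt{G'})\lor(\cL\land\lft G)\lor(\cR\land\rgt{G'})
\end{array}}}{\dogc{gcs}\sep\dogc{gcs'}:\rspec{\cQ}{\cQ\land\neg\lft G\land\neg\rgt{G'}}}

\inferrule[Conseq]{\cP\imp\cP_1\\ c\sep c':\rspec{\cP_1}{\cQ_1}\\ \cQ_1\imp\cQ}{c\sep c':\rspec\cP\cQ}

\inferrule[Disj]{c\sep c':\rspec{\cP_1}\cQ\\ c\sep c':\rspec{\cP_2}\cQ}{c\sep c':\rspec{\cP_1\lor\cP_2}\cQ}

\inferrule[Rewrite]{c\sep c':\rspec\cP\cQ\\ c\simeq d\\ c'\simeq d'}{d\sep d':\rspec\cP\cQ}

\inferrule[Ghost]{c\sep c':\rspec\cP\cQ}{\mathsf{erase}(z,c)\sep\mathsf{erase}(z',c'):\rspec\cP\cQ}
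\end{mathpar}
\end{footnotesize}
\caption{RHL+ and ERHL+. In \rn{If} and \rn{Do}, premises range over all $e\gcto d$ in $gcs$ and $e'\gcto d'$ in $gcs'$. In \rn{Do}, $G=\enab(gcs)$ and $G'=\enab(gcs')$.}\label{fig:rules}
\end{figure}

Figure~\ref{fig:rules} gives RHL+, in mode $\forall\forall$. ERHL+ has the same rules in mode $\forall\exists$, except that the right-only premise of \rn{Do} becomes
\[ \skipc\sep d':\rspec{\cQ\land\rgt{e'}\land\cR\land V=v}{\cQ\land V\prec v}\qquad\text{for all }v\in D, \]
where $V$ maps store pairs to a well-ordered set $(D,\prec)$. A variable $z$ is \dt{ghost} in $c$ if it occurs only in assignments to $z$ and havocs of $z$. These are replaced by $\skipc$ in $\mathsf{erase}(z,c)$. Rule \rn{Ghost} requires that $z$ be ghost in $c$, that $z'$ be ghost in $c'$, and that $\cP,\cQ$ be independent of $z$ on the left and $z'$ on the right. Both logics are sound~\cite{NBN}.

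For the relation $\simeq$, translate commands to KAT terms. Skip is $1$, sequence is product, a conditional is $\sum_i e_id_i$, and a loop is $(\sum_i e_id_i)^*\,\neg\enab(gcs)$. Then $c\simeq d$ means that the translations are provably equal in KAT from these hypotheses: $e=0$ for unsatisfiable $e$, and $e_0\,a\,\neg e_1=0$ for each valid Hoare triple $\{e_0\}\,a\,\{e_1\}$ where $a$ is an assignment or havoc. In particular, equivalent guards are interchangeable, and a guard that does not mention $z$ commutes with $\hav z$.

A \dt{trace} of $c$ is the sequence $s_0\,a_1\,s_1\cdots a_m\,s_m$ of stores, assignments and havocs in a terminated execution of $c$.

\begin{lem}\label{lem:traces}
If $c\simeq d$ then $c$ and $d$ have the same traces.
\end{lem}
\begin{proof}
Consider the sequences $s_0\,a_1\cdots a_m\,s_m$ with $\means{a_i}\,s_{i-1}\,s_i$ for all $i$. Sets of such sequences form a KAT under union and fusion, whose tests are the sets of single stores~\cite{KT}. The hypotheses hold in this model, and each command denotes its set of traces.
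\end{proof}

\section{Alignment automata and their verification conditions}\label{sec:aut}

\paragraph{Control points.}
A \dt{residual} is a command, taken up to associativity of sequencing, or the empty residual $\epsilon$. Juxtaposition denotes sequencing. A \dt{move} $k\xrightarrow{g,a}k_1$ has a guard $g$ and a primitive command $a$. For $e\gcto d$ in $gcs$ and $W=\dogc{gcs}$, the moves are
\[ a\,k\xrightarrow{\true,a}k,\qquad
(\ifgc{gcs})\,k\xrightarrow{e,\skipc}d\,k,\qquad
W k\xrightarrow{e,\skipc}d\,W k,\qquad
W k\xrightarrow{\neg\enab(gcs),\skipc}k. \]
Such a move takes the configuration $(k,s)$ to $(k_1,t)$ if $s$ satisfies $g$ and $\means a\,s\,t$. Every configuration with $k\neq\epsilon$ has a successor, and $\means c\,s\,t$ iff $(c,s)$ can reach $(\epsilon,t)$.

We distinguish different occurrences of a subcommand. Each subcommand $d$ of $c$ is followed by a residual $k_d$, defined from $k_c=\epsilon$ as follows.
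\begin{itemize}
\item If $d=d_1;d_2$ then $k_{d_1}=d_2\,k_d$ and $k_{d_2}=k_d$.
\item A branch of a conditional $d$ is followed by $k_d$, and a body of a loop $d$ by $d\,k_d$.
\end{itemize}
The \dt{control points} of $c$ are $\epsilon$ and the residuals $d\,k_d$. With their moves they form the automaton of $c$ in \cite[\S4.3]{NBN}, where $d\,k_d$ is named by the label of $d$.

\paragraph{Certificates.}
Fix programs $c,c'$. A \dt{table} $F$ assigns an assertion $F(n,n')$ to each pair of their control points. Logical operations act pointwise. Define
\[
(\Box F)(n,n')=\bigwedge_{n\xrightarrow{g,a}m}\bigl(\lft g\imp\wl(a,F(m,n'))\bigr)
\qquad\text{if }n\neq\epsilon,
\]
and $(\Box F)(\epsilon,n')=\false$. For a residual $k\neq\epsilon$ and a map $\bP$ from residuals to assertions, define $\nxt_k\bP$ to be
\[
\bigwedge_{k\xrightarrow{g,a}k_1}\bigl(\rgt g\imp\wrt(a,\bP(k_1))\bigr)\ \text{ in mode }\forall\forall,
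\qquad
\bigvee_{k\xrightarrow{g,a}k_1}\bigl(\rgt g\land\wrt(a,\bP(k_1))\bigr)\ \text{ in mode }\forall\exists.
\]
Put $\nxt_\epsilon\bP=\false$ and $(\nxt F)(n,n')=\nxt_{n'}F(n,\cdot)$. Thus $\Box F$ says that every left step leads to $F$, and $\nxt F$ says that every (or some) right step does.

\begin{defi}\label{def:cert}
A \dt{certificate} for $c\sep c':\rspec\cS\cT$ consists of tables $\an,L,R,J$ and, in mode $\forall\exists$, functions $V(n,n')$ from store pairs to a well-ordered set $D$, such that:
\begin{itemize}
\item[(C1)] $\cS\imp\an(c,c')$ and $\an(\epsilon,\epsilon)\imp\cT$.
\item[(C2)] $\an\imp L\lor R\lor J$, except possibly at $(\epsilon,\epsilon)$.
\item[(C3)] $\an\land L\imp\Box\an$ and $\an\land J\imp\Box\nxt\an$.
\item[(C4)] In mode $\forall\forall$, $\an\land R\imp\nxt\an$. In mode $\forall\exists$, $\an\land R\land V=v\imp\nxt(\an\land V\prec v)$ for all $v\in D$.
\end{itemize}
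\end{defi}

Every automaton-based proof covered by \cite[Theorems 7.1 and 9.10]{NBN} is a certificate. There the product takes left, right and joint steps in the state sets $L$, $R$ and $J$, in which the relevant programs must not have terminated. The annotation $\an$ satisfies (C1) and (C2) and is preserved by product steps. In mode $\forall\forall$ this gives (C3) and (C4). In mode $\forall\exists$ the annotation need only be preserved by steps into a keep set, but the keep set must contain:
\begin{itemize}
\item from $\an\land L$, the result of every left step;
\item from $\an\land J$, for every left step, the result of some joint step extending it;
\item from $\an\land R$, the result of some right step that decreases $V$.
\end{itemize}
Again (C3) and (C4) follow.

\begin{defi}\label{def:ac}
The assertions \dt{derived} from a certificate are generated from $\cS$, $\cT$, the table entries, the relations $V(n,n')=v$ and $V(n,n')\prec v$, the guards of the programs, and comparisons of fresh variables with literals. The permitted operations are the Boolean ones and $\wl,\wrt$ for primitive commands that occur in the programs, havoc a fresh variable, or assign it a literal. A logic is \dt{alignment complete} if every certificate yields a derivation of its judgment in which all assertions and guards are derived.
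\end{defi}

This makes precise the informal condition in~\cite{NBN}. Our lower bounds need only the following consequence. Call an assertion, guard or assignment \dt{linear} if it is definable in Presburger arithmetic, and call a derivation linear if its assertions and guards are. If the programs and a certificate are linear, an alignment complete logic has a linear derivation.

\section{ERHL+ is alignment complete without control determinacy}\label{sec:erhl}

In this section the mode is $\forall\exists$. We use without comment the laws $c;\skipc\simeq c\simeq\skipc;c$, which let \rn{Seq} compose one-sided judgments.

\subsection{Existential choice is derivable}

Let $gcs$ be the list $g_1\gcto d_1\gcsep\cdots\gcsep g_m\gcto d_m$, let $G=\enab(gcs)$, and let $z$ not occur in $gcs$. For $r\in\{1,-1\}$ define
\begin{align*}
g_i^r&=g_i\land\bigwedge_{j\neq i}\neg(g_j\land z=rj),\\
\pick^r&=\hav z;\ \ifgc{g_1^r\gcto d_1\gcsep\cdots\gcsep g_m^r\gcto d_m\gcsep\neg G\gcto\skipc}.
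\end{align*}
If $g_j\land z=rj$ holds for some $j$, then $g_j^r$ holds and the other $g_i^r$ fail. Otherwise each $g_i^r$ agrees with $g_i$. So the conditional is well formed. Since $z$ cannot be both positive and negative, $g_i^1\lor g_i^{-1}$ is equivalent to $g_i$.

\begin{lem}\label{lem:pick}
\begin{itemize}
\item[(a)] $\dogc{G\gcto\pick^1\gcsep G\gcto\pick^{-1}}\ \simeq\ \dogc{g_1\gcto\hav z;d_1\gcsep\cdots\gcsep g_m\gcto\hav z;d_m}$.
\item[(b)] Suppose ERHL+ proves $\skipc\sep d_i:\rspec{\cP_i}\cQ$ for each $i$, with $\cP_i$ independent of $z$. Then for both values of $r$ it proves $\skipc\sep\pick^r:\rspec{\bigvee_i(\rgt{g_i}\land\cP_i)}{\cQ}$.
\end{itemize}
\end{lem}
\begin{proof}
(a) Both loops have exit test $\neg G$. Write $h$ for $\hav z$, which commutes with $G$ and each $g_i$. The iterated terms are equal because
\[ \sum_r G\,h\Bigl(\sum_i g_i^rd_i+\neg G\Bigr)
= h\sum_i G\,(g_i^1+g_i^{-1})\,d_i
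= h\sum_i g_id_i
= \sum_i g_i\,h\,d_i . \]
(b) Let $\cW=\bigvee_i(\rgt{g_i\land z=ri}\land\cP_i)$. The precondition implies $\wrt(\hav z,\cW)$, so \rn{Right} and \rn{Conseq} take it to $\cW$. Now $\cW\land\rgt{g_i^r}$ implies $\cP_i$, and $\cW\land\rgt{\neg G}$ is false. Hence \rn{If} relates $\ifgc{\true\gcto\skipc}$ to the conditional in $\pick^r$ under $\rspec\cW\cQ$. Rewrite the left command to $\skipc$ and apply \rn{Seq}.
\end{proof}

\subsection{Alignment completeness}

Let $pc$ be a variable that does not occur in $c$. Number the control points of $c$, and write $!n$ for $pc:=n$ and $?n$ for $pc=n$. Let $gcs_c$ contain the guarded command ${?n}\land g\gcto a;{!m}$ for each move $n\xrightarrow{g,a}m$ between control points. We use the normal form theorem \cite[Theorem~5.13 and Lemma~5.9]{NBN}, stated here up to unit laws. There is a command $c^{pc}$ in which $pc$ is ghost, such that
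\begin{equation}\label{eq:nf}
{!c};\dogc{gcs_c}\ \simeq\ c^{pc}\qquad\text{and}\qquad\mathsf{erase}(pc,c^{pc})\simeq c.
\end{equation}

\begin{thm}\label{thm:erhl}
Let $c,c'$ be any programs. Suppose $c\sep c':\rspec\cS\cT$ has a $\forall\exists$ certificate, and that $\cS$, $\cT$ and the certificate depend on only finitely many variables. Then the judgment has a proof in ERHL+ whose assertions and guards are derived from the certificate.
\end{thm}
\begin{proof}
Choose variables $pc$ and $z$ that are fresh for the programs, the spec and the certificate. For a table $F$ independent of both, let
\[ \widetilde F=\bigvee_{n,n'}\bigl(\lft{?n}\land\rgt{?n'}\land F(n,n')\bigr). \]
Let $\widetilde V$ be $V(n,n')$ where $\lft{?n}\land\rgt{?n'}$ holds, and the least element of $D$ elsewhere. Form $\pick^r$ from the list $gcs_{c'}$. Put $G=\enab(gcs_c)$ and $G'=\enab(gcs_{c'})$. When $pc$ holds a control point, these say that it is not $\epsilon$.

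\emph{Single steps.} For each such table $F$ and each left move $n\xrightarrow{g,a}m$, ERHL+ proves
\begin{align}
a;{!m}\sep\skipc&:\rspec{\lft{{?n}\land g}\land\widetilde{\Box F}}{\widetilde F},\label{eq:lstep}\\
\skipc\sep\pick^r&:\rspec{\widetilde{\nxt F}}{\widetilde F}.\label{eq:rstep}
\end{align}
For (\ref{eq:lstep}), the precondition implies $\wl(a,\wl({!m},\widetilde F))$, since $a$ does not mention $pc$ and $F$ is independent of it. Apply \rn{Left} twice, \rn{Seq} and \rn{Conseq}. For (\ref{eq:rstep}), let $n_i\xrightarrow{e_i,a_i}m_i$ enumerate the right moves and put $\cP_i=\wrt(a_i,\wrt({!m_i},\widetilde F))$. Rules \rn{Right} and \rn{Seq} give $\skipc\sep a_i;{!m_i}:\rspec{\cP_i}{\widetilde F}$. By definition, $\widetilde{\nxt F}$ implies $\bigvee_i(\rgt{{?n_i}\land e_i}\land\cP_i)$. So Lemma~\ref{lem:pick}(b) applies.

\emph{The loop rule.} We apply \rn{Do} to
\[ \dogc{gcs_c}\ \sep\ \dogc{G'\gcto\pick^1\gcsep G'\gcto\pick^{-1}} \]
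with invariant $\cQ=\widetilde{\an}$, alignment conditions $\widetilde L,\widetilde R$ and variant $\widetilde V$.
\begin{itemize}
\item Left-only premises. By (C3), $\cQ\land\widetilde L$ implies $\widetilde{\Box\an}$. Use (\ref{eq:lstep}) with $F=\an$.
\item Right-only premises. Let $F=\an\land V\prec v$, so that $\widetilde F=\cQ\land\widetilde V\prec v$. By (C4), $\cQ\land\widetilde R\land\widetilde V=v$ implies $\widetilde{\nxt F}$. Use (\ref{eq:rstep}).
\item Joint premises. The left control point is not $\epsilon$, so by (C2) and (C3) the precondition implies $\widetilde{\Box\nxt\an}$. Compose (\ref{eq:lstep}) for $F=\nxt\an$ with (\ref{eq:rstep}) for $F=\an$.
\item Side condition. Consider a pair in $\cQ$ with control points $(n,n')$. At $(\epsilon,\epsilon)$ both $G$ and $G'$ are false. Otherwise the pair is in $L$, $R$ or $J$. By (C3) and (C4), $L$ forces $n\neq\epsilon$, $R$ forces $n'\neq\epsilon$, and $J$ forces both. Each case gives one of the required disjuncts.
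\end{itemize}

\emph{Finishing the proof.} By (C1), the postcondition $\cQ\land\neg\lft G\land\neg\rgt{G'}$ implies $\cT$, and ${!c}\sep{!c'}:\rspec\cS\cQ$ is provable. By \rn{Seq}, the two loops with their initializations satisfy $\rspec\cS\cT$. Rewrite the right loop by Lemma~\ref{lem:pick}(a), after which $z$ is ghost. Erase $z$ by \rn{Ghost} and remove the resulting skips. This gives
\[ {!c};\dogc{gcs_c}\ \sep\ {!c'};\dogc{gcs_{c'}}:\rspec\cS\cT . \]
Using (\ref{eq:nf}) on both sides, \rn{Rewrite}, \rn{Ghost} and \rn{Rewrite} yield $c\sep c':\rspec\cS\cT$. All assertions and guards used are derived.
\end{proof}

Rules \rn{If} and \rn{Do} are special cases of the stronger rules proposed in \cite[\S8.1]{NBN}, so the conjecture made there follows.

\section{Alignment completeness without rewriting}\label{sec:at}

\subsection{The logic \texorpdfstring{\RHLat}{RHL@}}

A \dt{row} $\bP$ maps residuals to assertions and is $\false$ at all but finitely many residuals. The row $\cP@k$ is $\cP$ at $k$ and $\false$ elsewhere. Logical operations and $\wl$ act pointwise.

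Say that a right configuration $(k,s')$ \dt{meets $\bQ$ at $t$} if every terminated run from it (mode $\forall\forall$), or some finite run from it (mode $\forall\exists$), contains a configuration $(k_1,t')$ with $(t,t')\in\bQ(k_1)$. The judgment $c:\spec\bP\bQ$ is valid if $(k,s')$ meets $\bQ$ at $t$ whenever $(s,s')\in\bP(k)$ and $\means c\,s\,t$. The judgment $\bP\shift\bQ$ is valid if $\skipc:\spec\bP\bQ$ is. By these definitions, in both modes,
\[ c\sep c':\rspec\cS\cT\ \text{ is valid}\qquad\text{iff}\qquad c:\spec{\cS@c'}{\cT@\epsilon}\ \text{ is valid}. \]
In mode $\forall\exists$ this is the judgment known from logics that treat programs as resources~\cite{Turon,Wu}.

\begin{figure}[t]
\begin{footnotesize}
\begin{mathpar}
\inferrule[hPrim]{ }{a:\spec{\wl(a,\bP)}{\bP}}

\inferrule[hSeq]{c:\spec\bP\bB\\ d:\spec\bB\bQ}{c;d:\spec\bP\bQ}

\inferrule[hIf]{d:\spec{\bP\land\lft e}{\bQ}\ \text{ for all $e\gcto d$ in $gcs$}}{\ifgc{gcs}:\spec\bP\bQ}

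\inferrule[hDo]{d:\spec{\bP\land\lft e}{\bP}\ \text{ for all $e\gcto d$ in $gcs$}}{\dogc{gcs}:\spec{\bP}{\bP\land\neg\lft{\enab(gcs)}}}

\inferrule[hConseq]{\bP\shift\bP_1\\ c:\spec{\bP_1}{\bQ_1}\\ \bQ_1\shift\bQ}{c:\spec\bP\bQ}
\\
\inferrule[Imp]{\bP\imp\bQ}{\bP\shift\bQ}

\inferrule[Trans]{\bP\shift\bB\\ \bB\shift\bQ}{\bP\shift\bQ}

\inferrule[Cases]{\bP_1\shift\bQ\\ \bP_2\shift\bQ}{\bP_1\lor\bP_2\shift\bQ}

\inferrule[Step]{ }{(\nxt_k\bQ)@k\shift\bQ}

\inferrule[Loop$\forall$]{\cI\imp\nxt_k\bB\\ \bB\shift\cI@k\lor\bE}{\cI@k\shift\bE}

\inferrule[Loop$\exists$]{(\cI\land V=v)@k\shift(\cI\land V\prec v)@k\lor\bE\ \text{ for all $v\in D$}}{\cI@k\shift\bE}
\end{mathpar}
\end{footnotesize}
\caption{The rules of \RHLat. In the last two rules $k$ begins with a loop. \rn{Loop$\forall$} is for mode $\forall\forall$ and \rn{Loop$\exists$} for mode $\forall\exists$.}\label{fig:at}
\end{figure}

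Figure~\ref{fig:at} gives the rules. The first five are those of Hoare logic, with $\shift$ in place of implication. The others concern the right program. One can read $\cP@d\,k\shift\cQ@k\lor\bE$ as a Hoare triple for $d$ with an extra exit $\bE$, at which the right program pauses.

\begin{thm}
The rules of \RHLat{} are sound.
\end{thm}
\begin{proof}
Suppose $(k,s')$ meets $\bB$ at $t$, and every $(k_1,t')$ with $(t,t')\in\bB(k_1)$ meets $\bQ$ at $t_1$. Then $(k,s')$ meets $\bQ$ at $t_1$, by passing to a suffix of the run in mode $\forall\forall$ and concatenating runs in mode $\forall\exists$. This proves \rn{hSeq}, \rn{hConseq} and \rn{Trans}. With induction on the number of left iterations, it proves \rn{hDo}. With well-founded induction on $V$, it proves \rn{Loop$\exists$}.

For \rn{Loop$\forall$}, fix the left store and a terminated run that starts in $\cI@k$. Consider its last configuration in $\cI@k$. The next one is in $\bB$. So that one or a later one is in $\cI@k\lor\bE$, and hence in $\bE$. The remaining rules hold by definition.
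\end{proof}

\subsection{Alignment completeness of \texorpdfstring{\RHLat}{RHL@}}

To measure the size of a derivation, we count shared subderivations once and treat an index $v\in D$ as a logical variable.

\begin{thm}\label{thm:at}
In either mode, every certificate for $c\sep c':\rspec\cS\cT$ yields a derivation of $c:\spec{\cS@c'}{\cT@\epsilon}$ in \RHLat{} with these properties.
\begin{itemize}
\item[(a)] Every assertion is derived from the certificate, without fresh variables.
\item[(b)] Every left command is a subcommand of $c$, and every residual is a control point of $c'$.
\item[(c)] There is one instance of \rn{hPrim}, \rn{hSeq}, \rn{hIf} or \rn{hDo} for each subcommand of $c$, and there are $O(|c|\cdot|c'|)$ rule instances in all.
\end{itemize}
\end{thm}
\begin{proof}
For a control point $n$ of $c$, define the rows
\[ \bP_n=(\an\lor\nxt\an)(n,\cdot)\qquad\text{and}\qquad\bE_n=(\an\land\neg R)(n,\cdot). \]
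Informally, $\bP_n$ holds just after a left step, and $\bE_n$ holds once the right program has caught up.

\emph{The right program.} We first derive $\bP_n\shift\bE_n$, using \rn{Imp}, \rn{Trans} and \rn{Cases} silently. Fix $n$ and write $\bE=\bE_n$. Let $\bA_\infty=\an(n,\cdot)$. In mode $\forall\exists$, also let $\bA_v=(\an\land V\prec v)(n,\cdot)$ for $v\in D$, with $\infty$ above all of $D$. In mode $\forall\forall$ the index $v$ takes only the value $\infty$. Abbreviate $\bA_v(k)@k$ to $\bA_v[k]$. Let $\bB_v^k$ be the disjunction of $\bA_v[k_1]$ over the moves from $k$ to some $k_1$. Splitting on $R(n,k)$ and using (C4) and \rn{Step}, we obtain
\begin{align}
\bA_v[k]&\shift\bB_v^k\lor\bE,\label{eq:one}\\
(\an\land V=v)(n,k)@k&\shift\bB_v^k\lor\bE\qquad\text{(mode $\forall\exists$, $v\in D$)}.\label{eq:two}
\end{align}
We claim that for each subcommand $d$ of $c'$ and each $v$ we can derive
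\begin{equation}\label{eq:claim}
\bA_v[d\,k_d]\shift\bA_v[k_d]\lor\bE .
\end{equation}
The proof is by induction on $d$. For a primitive command this is (\ref{eq:one}). For a sequence, compose the two induction hypotheses. For a conditional, compose (\ref{eq:one}) with the hypotheses for the branches. For a loop, put $k=d\,k_d$. Its moves lead to $k_d$ or to $d_i\,k$ for a body $d_i$, so the hypotheses for the bodies give
\begin{equation}\label{eq:body}
\bB_v^k\shift\bA_v[k]\lor\bA_v[k_d]\lor\bE\qquad\text{for every }v.
\end{equation}
We apply the loop rule with exit $\bA_v[k_d]\lor\bE$.
\begin{itemize}
\item In mode $\forall\forall$, take $\cI=(\an\land R)(n,k)$ and $\bB=\bB_\infty^k$. Note that $\bA_\infty[k]\imp\cI@k\lor\bE$. The premises follow from (C4) and (\ref{eq:body}), and the conclusion gives (\ref{eq:claim}).
\item In mode $\forall\exists$, take $\cI=\bA_v(k)$ and the variant $V(n,k)$. For $v'\prec v$, the premise with index $v'$ follows from (\ref{eq:two}) and (\ref{eq:body}) at $v'$. This uses $\bA_{v'}(k)=\cI\land V(n,k)\prec v'$ and $\bA_{v'}\imp\bA_v$. For the other $v'$, the left side of the premise is false.
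\end{itemize}
This proves the claim.

By (C4), $\an\land R$ is false at $(n,\epsilon)$, so $\bA_\infty[\epsilon]\imp\bE$. Any other control point is $d\,k_d$ for a control point $k_d$ of smaller length. So (\ref{eq:claim}) and induction on length give $\bA_\infty[k]\shift\bE$ for all control points $k$, whence $\bA_\infty\shift\bE$. Rule \rn{Step} at each control point gives $\bP_n\shift\bA_\infty$. Therefore $\bP_n\shift\bE_n$.

\emph{The left program.} By (C1)--(C3) and monotonicity of $\Box$,
\begin{equation}\label{eq:E}
\bE_n\imp\bigl(\Box(\an\lor\nxt\an)\bigr)(n,\cdot)\quad\text{for }n\neq\epsilon,
\qquad\text{and}\qquad\bE_\epsilon\imp\cT@\epsilon .
\end{equation}
By induction on a subcommand $d$ of $c$, we derive $d:\spec{\bP_n}{\bP_{k_d}}$ where $n=d\,k_d$. For a sequence use \rn{hSeq}. In the other cases, \rn{hConseq} and $\bP_n\shift\bE_n$ let us start from $\bE_n$, and we use (\ref{eq:E}).
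\begin{itemize}
\item For a primitive command, $\bE_n\imp\wl(d,\bP_{k_d})$. Apply \rn{hPrim}.
\item For a conditional, $\bE_n\land\lft e\imp\bP_{d_i\,k_d}$ for each branch $e\gcto d_i$. Apply the induction hypothesis and \rn{hIf}.
\item For a loop, apply \rn{hDo} with invariant $\bE_n$. For each $e\gcto d_i$ we have $\bE_n\land\lft e\imp\bP_{d_i\,n}$. The induction hypothesis leads from there to $\bP_n$, and $\bP_n\shift\bE_n$. On exit, $\bE_n\land\neg\lft{\enab(gcs)}\imp\bP_{k_d}$.
\end{itemize}
Taking $d=c$, we conclude by \rn{hConseq} with $\cS@c'\imp\bP_c$ and $\bP_\epsilon\shift\bE_\epsilon\imp\cT@\epsilon$.

Properties (a) and (b) hold by construction. For (c), the derivation of each $\bP_n\shift\bE_n$ uses a bounded number of rule instances per subcommand and per move of $c'$.
\end{proof}

\section{Schematic rules are not alignment complete}\label{sec:lower}

The mode is $\forall\forall$ until Section~\ref{sec:ghost}.

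\subsection{Schematic inferences}

A \dt{schema} is a command that may contain command variables $X$ in place of primitive commands. We write $F\theta$ for the result of substituting commands for them.

\begin{defi}
A \dt{schematic inference} has a conclusion $F\sep F':\rspec\cP\cQ$ and finitely many premises $G_i\sep G_i':\rspec{\cP_i}{\cQ_i}$, all between schemas. The schemas $G_i,G_i'$ contain no assignment or havoc. The inference must be sound: for every $\theta$, if the premises are valid under $\theta$ then so is the conclusion. Its \dt{width} is the larger of the numbers of loops in $F$ and in $F'$.

The logic $\mathrm{RHL}_\ell$ consists of:
\begin{itemize}
\item all substitution instances of schematic inferences of width at most $\ell$;
\item as axioms, all valid judgments with $\skipc$ on one side;
\item the rule that replaces either command by one with the same traces.
\end{itemize}
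\end{defi}

This logic is sound. It contains \rn{Rewrite} by Lemma~\ref{lem:traces}. Apart from \rn{Rewrite} and \rn{Ghost}, every rule of RHL+ is schematic with width at most $1$. Conjunction, symmetry, and rules that match fixed numbers of iterations are also schematic. Any finite collection of schematic rules, even with guards and assertions as parameters, has bounded width and so lies in some $\mathrm{RHL}_\ell$.

\begin{lem}\label{lem:cert}
Judgment (\ref{eq:goal}) has a linear certificate in both modes.
\end{lem}
\begin{proof}
Name the control points of $\flt$ as $1$ (the loop head), $2$ and $3$ (the two assignments), and $\epsilon$. A left control point has kind $2$ or $3$ if it begins with the first or second assignment of a copy of $\step$. Otherwise it has kind $1$. Let $o(n)=2j$ if $n$ begins with the loop of $B_j$, a command inside that loop, or $x:=x-2j\cdot y$. Otherwise let $o(n)=0$. Put
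\[ \cI_n=\Agr u\land\Agr w\land\Agr y\land\lft x=\rgt x+o(n)\cdot\lft y . \]
The following lists the nontrivial entries, with the alignment condition that is true at each. All other entries of $\an,L,R,J$ are false.
\[
\begin{array}{l|l|l}
\text{control points}&\an&\text{condition}\\\hline
(n,1),\ n\neq\epsilon\text{ of kind }1&\cI_n&L\\
(n,1),\ n\text{ of kind }2&\cI_n\land\lft{w>0}&R\\
(n,i),\ n\text{ of kind }i\in\{2,3\}&\cI_n&J\\
(\epsilon,1)&\cI_\epsilon\land\lft{w\leq0}&R\\
(\epsilon,\epsilon)&\cI_\epsilon\land\lft{w\leq0}&
\end{array}
\]
Let $V(n,n')$ be $1$ if $n'=1$ and $0$ otherwise. Points of kind $2$ are entered only when $w>0$, and $\epsilon$ only when $w\leq0$. Left-only steps change $x$ in accordance with $o$, and joint steps perform the same assignment on both sides. Conditions (C1)--(C4) follow.
\end{proof}

This certificate is also an automaton-based proof in the sense of~\cite{NBN}, with a keep set that contains every state.

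\begin{thm}\label{thm:lower}
For $\ell\geq1$, judgment (\ref{eq:goal}) has no linear derivation in $\mathrm{RHL}_\ell$. Hence $\mathrm{RHL}_\ell$ is not alignment complete.
\end{thm}

The number of loops in the example is the least possible. The program $\nest_\ell$ has $\ell+1$ loops, and a valid judgment between programs with at most $\ell$ loops each is itself an inference of width at most $\ell$, with no premises.

\subsection{Proof of Theorem~\ref{thm:lower}}

Suppose there is a linear derivation, and let $H$ be the greatest depth of a node, the root having depth $0$. Only finitely many variables matter to the derivation, and we ignore the others. We construct two long runs and follow them from the root to a node of depth $H+1$.

\paragraph{Constants.}
An execution of a schema is \dt{idle} if it executes no command variable. For a schema $G$ in a premise, an idle execution does not change the store. The set $\mathsf{idle}(G)$ of stores from which $G$ has a terminated idle execution is therefore a Boolean combination of its guards.

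The \dt{mirror image} of a judgment swaps the commands and takes the converses of the assertions. Let $\Phi$ contain the pre- and postconditions in the derivation. For each schematic premise $G\sep G':\rspec\cP\cQ$ that is used, and for its mirror image, let $\Phi$ also contain
\begin{equation}\label{eq:theta}
\Theta=\{(s,t)\mid\forall s'\in\mathsf{idle}(G').\ (s,s')\in\cP\imp(t,s')\in\cQ\}.
\end{equation}
Close $\Phi$ under converse. It is a finite set of linear relations.

By quantifier elimination for Presburger arithmetic~\cite{Cooper}, the members of $\Phi$ and the guards of the derivation are Boolean combinations of atoms $\lambda\geq0$ and $m\mid\lambda$, where $\lambda$ is an affine form with integer coefficients. Let $\mu$ be a common multiple of the moduli $m$. Let $C\geq1$ exceed, for each $\lambda$, the sum of the absolute values of its coefficients and its constant. Let $Z$ bound the number of occurrences of primitive commands and command variables in any command or schema used. Put
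\[ \delta=2C+2\ell+1,\qquad\Lambda=4\delta+Z,\qquad\nu=(2\ell+1)(Z\Lambda+1). \]

\paragraph{The two runs.}
A \dt{round} of $\nest_\ell$ first takes the branch $w>0\gcto\step$ exactly $\nu$ times. It then executes $B_1,\dots,B_\ell$, each with $\nu$ executions of $\step$. We call these $\ell+1$ stretches of $\nu$ steps the \dt{plateaus} $0,\dots,\ell$ of the round. An \dt{epoch} consists of $1+\delta\nu$ rounds. The left run will consist of epochs $0,\dots,H$, followed by $3\delta$ executions of $\step$ in the outer loop. A \dt{tick} is an execution of $w:=w-u$. Let $N$ be the total number of ticks, and let $M=(2\ell+2)N$.

Choose multiples $u_0,y_0,x_0$ of $\mu$ with
\[ u_0>2C,\qquad y_0>CNu_0,\qquad x_0>C(M+1)y_0 . \]
Write $\langle\tau,\xi,\beta\rangle$ for the store with
\[ u=u_0,\quad y=y_0,\quad w=\tau u_0,\quad x=x_0+\xi y_0,\quad b=\beta, \]
and all other variables $0$. It is \dt{tame} if $0\leq\tau\leq N$, $|\xi|\leq M$ and $\beta\in\{0,1,2\}$. Its \dt{offset} is $\xi-(N-\tau)$.

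Let $\pi$ be the trace of $\nest_\ell$ just described, from $\langle N,0,1\rangle$. Let $\pi'$ be the trace of $\flt$ from $\langle N,0,2\rangle$. Both end with $\tau=0$ and $\xi=N$. All their offsets lie in $[0,2\ell+1]$. In plateau $j$ we have $\beta=1$ and the offset is $2j$ or $2j+1$. By inspection of the programs, no store occurs twice in $\pi$ or in $\pi'$. The value of $\beta$ separates $\pi$ from $\pi'$. Let $\sigma$ be the map that lowers $\xi$ by $\delta$. The stores of $\pi$, $\sigma\pi$ and $\pi'$ are tame.

\begin{lem}\label{lem:blind}
\begin{itemize}
\item[(a)] On tame stores, the value of a guard of the derivation depends only on $\min(\tau,C)$ and $\beta$.
\item[(b)] On pairs of tame stores, membership in a relation of $\Phi$ depends only on $\tau,\tau',\beta,\beta'$ and the value of $\xi-\xi'$ clamped to $[-C,C]$.
\item[(c)] Let $s$ be on $\pi$ and let $t$ be on $\pi$, $\sigma\pi$ or $\pi'$. If a relation of $\Phi$ contains exactly one of $(s,t)$ and $(\sigma s,t)$, then $|\tau(s)-\tau(t)|<2\delta$.
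\end{itemize}
\end{lem}
\begin{proof}
Divisibility atoms depend only on $\beta,\beta'$. For an atom $\lambda\geq0$, let $\alpha,\alpha'$ be the coefficients of the two copies of $x$, and let $\gamma$ be the sum of the coefficients of $y$. The value of $\lambda$ is
\[ (\alpha+\alpha')x_0+(\alpha\xi+\alpha'\xi'+\gamma)y_0+\eta, \]
where $\eta$ does not depend on $\xi,\xi'$ and $|\eta|<y_0$.

(b) If $\alpha+\alpha'\neq0$, the first term determines the sign. If $\alpha=\alpha'=0$, the value does not depend on $\xi,\xi'$. Otherwise the value is $(\alpha(\xi-\xi')+\gamma)y_0+\eta$ with $\alpha\neq0$. It has the sign of $\alpha(\xi-\xi')$ when $|\xi-\xi'|\geq C$.

(a) Here $\alpha'=0$, so the sign is constant unless $\alpha=\gamma=0$. In that case the value is $(i\tau+j)u_0+\eta_0$, where $|j|<C$, $|\eta_0|<u_0$, and $\eta_0$ depends only on $\beta$. If $i=0$ it is independent of $\tau$. Otherwise it has the sign of $i$ for all $\tau\geq C$.

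(c) By (b), $-C<\xi(s)-\xi(t)<C+\delta$. The offset of $s$ minus that of $t$ lies in $[-(2\ell+1),\,2\ell+1+\delta]$. Subtracting gives $|\tau(s)-\tau(t)|<C+2\ell+1+\delta<2\delta$.
\end{proof}

The assignments in $\pi$ commute with $\sigma$. So by (a), if a command of the derivation has a segment of $\pi$ as a trace, it also has the $\sigma$-image of that segment as a trace.

\paragraph{Critical nodes.}
A node at depth $r$ is \dt{critical} if its judgment, or the mirror image, is $d\sep d':\rspec\cP\cQ$ where:
\begin{itemize}
\item $d$ has as a trace a nonempty segment of $\pi$, from $s$ to $t$, that contains epochs $r,\dots,H$;
\item $d'$ has as a trace a nonempty segment of $\pi'$, from $s'$ to $t'$, with $\tau(t')<C$;
\item $(s,s')\in\cP$ and $(\sigma t,t')\notin\cQ$.
\end{itemize}
The root is critical, because its postcondition is $\Agr x$. We show that every critical node has a critical child, which is impossible in a finite tree.

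An axiom with $\skipc$ on one side is not critical. At a rewriting step, the premise has the same traces and so is critical. Otherwise $d=F\theta$ and $d'=F'\theta$ for a schematic inference. Fix executions of $d$ and $d'$ with the given traces. They divide into \dt{blocks}, each being one execution of a command variable or primitive command of the schema. A block is \dt{long} if it has more than $\Lambda$ ticks.

\begin{lem}\label{lem:long}
Some long block of the execution of $d$ shares a step with epoch $r$.
\end{lem}
\begin{proof}
Suppose not. A \emph{visit} is a point of the execution at which control is at the head of one of the at most $\ell$ loops of $F$. A stretch with no visit in its interior meets at most $Z$ blocks. So each segment of epoch $r$ with more than $Z\Lambda$ ticks has a visit in its interior. Each plateau of the epoch therefore contains visits at $2\ell+1$ different positions of $\pi$.

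In the first plateau, two of these visits are to the same loop with the same offset. Between them lies a cycle $\kappa$ in the control flow graph of $d$ that preserves the offset and has $m$ ticks, where $1\leq m\leq\nu$.

Each of the $\delta\nu$ rounds after the first has $\ell+1$ plateaus, so two of its plateaus contain visits to the same loop. Between these visits lies a cycle that raises the offset by an amount in $[1,2\ell+1]$. Divide these cycles into $\delta$ groups of $\nu$. Among any $m$ integers, some nonempty subfamily has a sum divisible by $m$. So each group has a nonempty subfamily whose total number of ticks is a multiple of $m$. Delete all these subfamilies from the execution, and insert copies of $\kappa$ to restore the number of ticks.

The result is a path through the control flow graph of $d$. Run its assignments from $s$. Since all the cycles begin and end with $\beta=1$, the value of $\beta$ at each point is as at the corresponding point of the original execution. Outside epoch $r$ the same holds for $\tau$, and inside it $\tau\geq3\delta\geq C$ in both. The offset is lowered by at most $(2\ell+1)\delta\nu\leq(2\ell+1)N$, so all stores are tame. By Lemma~\ref{lem:blind}(a) every guard evaluates as before. Thus $\means d\,s\,t^*$, where $t^*$ is $t$ with $\xi$ lowered by at least $\delta$.

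We have $\xi(t)\leq N+2\ell+1$ and $\xi(t')>N-C$. Hence both $\xi(\sigma t)-\xi(t')$ and $\xi(t^*)-\xi(t')$ are below $-C$. By Lemma~\ref{lem:blind}(b), $(t^*,t')\notin\cQ$. This contradicts the validity of the judgment.
\end{proof}

\paragraph{Finding a critical premise.}
Let $B$ be a block given by Lemma~\ref{lem:long}. Being long, it is the execution of a command variable. \dt{Bend} $\pi$ by keeping the stores up to the start of $B$, omitting those inside $B$, and applying $\sigma$ to those from the end of $B$ onward. The two parts have different values of $\tau$. So the bent stores are distinct from one another, as well as from the stores of $\pi'$.

For each command variable $X$, collect the pairs consisting of the first and last store of a block of $X$. Take these from the bent execution of $d$ and from the execution of $d'$. Let $\theta^*(X)$ be a command that denotes this finite relation. Such a command is a conditional with one branch per pair, which tests for the first store and assigns the second, and a further branch that diverges.

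Guards do not detect $\sigma$, so $F\theta^*$ can go from $s$ to $\sigma t$. Also $F'\theta^*$ can go from $s'$ to $t'$. The conclusion is thus invalid under $\theta^*$. By soundness, some premise $G\sep G':\rspec{\cP_1}{\cQ_1}$ is invalid under $\theta^*$. Let $\rho,\rho'$ be executions of $G\theta^*,G'\theta^*$ that start in $\cP_1$ and end outside $\cQ_1$. Under $\theta$ the same premise is valid, being part of the derivation.

The schemas $G,G'$ have no assignments or havocs, and the stores just considered are distinct. So each of $\rho,\rho'$ either is idle, or follows consecutive blocks of the bent run or of $\pi'$. In the latter case, the corresponding segment of $\pi$ or $\pi'$ is a trace of $G\theta$, respectively $G'\theta$. Say that the execution \dt{crosses} if this segment includes $B$. If it does not cross, its first and last stores are also related by the command under $\theta$. For a segment after $B$, this uses the remark following Lemma~\ref{lem:blind}.

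By validity under $\theta$, at least one of $\rho,\rho'$ crosses. Passing to the mirror image if necessary, suppose $\rho$ does. It goes from $s_1$ to $\sigma t_1$, where the segment of $\pi$ from $s_1$ to $t_1$ includes $B$ and is a trace of $G\theta$. Let $\rho'$ go from $s_1'$ to $t_1'$, so that
\[ (s_1,s_1')\in\cP_1\qquad\text{and}\qquad(\sigma t_1,t_1')\notin\cQ_1 . \]

Suppose $\rho'$ crosses too. Then $t_1'=\sigma t_2$ where $\means{G'\theta}\,s_1'\,t_2$, and validity gives $(t_1,t_2)\in\cQ_1$. Lemma~\ref{lem:blind}(b) then gives $(\sigma t_1,\sigma t_2)\in\cQ_1$, a contradiction. So $\rho'$ does not cross, and $\means{G'\theta}\,s_1'\,t_1'$. Now $G\theta$ can go from $s_1$ to $t_1$ and from $\sigma s_1$ to $\sigma t_1$. Validity therefore gives
\[ (t_1,t_1')\in\cQ_1\qquad\text{and}\qquad(\sigma s_1,s_1')\notin\cP_1 . \]

Suppose $\rho'$ is idle. Then the relation $\Theta$ of (\ref{eq:theta}) for this premise omits $(s_1,\sigma t_1)$, while by validity it contains $(s_1,t_1)$. Lemma~\ref{lem:blind}(c) gives $|\tau(s_1)-\tau(t_1)|<2\delta$, which is false because $B$ is long.

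So $s_1'$ and $t_1'$ lie on the bent run or on $\pi'$. Applying Lemma~\ref{lem:blind}(c) to $\cP_1$ and $\cQ_1$, we get
\begin{equation}\label{eq:near}
|\tau(s_1)-\tau(s_1')|<2\delta\qquad\text{and}\qquad|\tau(t_1)-\tau(t_1')|<2\delta .
\end{equation}
If $\rho'$ lay on the bent run before $B$, the second inequality would fail. If it lay after $B$, the first would fail. Hence $\rho'$ follows $\pi'$.

By (\ref{eq:near}), its segment has more than $\Lambda-4\delta=Z$ ticks. So in the corresponding execution of $G'\theta$, some loop iterates and later exits. A guard thus changes value along this segment of $\pi'$, where $\beta$ is constant. By Lemma~\ref{lem:blind}(a), $\tau(t_1')<C$. Then (\ref{eq:near}) gives $\tau(t_1)<3\delta$, so $t_1$ comes after epoch $H$. Also $s_1$ comes no later than the start of $B$, which is before the end of epoch $r$. The segment from $s_1$ to $t_1$ therefore contains epochs $r+1,\dots,H$, and the premise is critical. This proves Theorem~\ref{thm:lower}. \qed

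\subsection{Ghost variables must reach the guards}\label{sec:ghost}

By the usual naming convention, we take the variables eliminated by \rn{Ghost} to be distinct from those of the programs at the root.

\begin{cor}\label{cor:ghost}
In every linear derivation of (\ref{eq:goal}) in RHL+ or ERHL+, some variable eliminated by \rn{Ghost} occurs in a guard. This holds already for $\ell=1$.
\end{cor}
\begin{proof}
Suppose not, and let $\Gamma$ be the set of eliminated variables. Obtain $\cP^\circ$ from $\cP$ by existentially quantifying $\Gamma$ on both sides. This preserves linearity and implication, and it commutes with disjunction and with conjunction by a guard. Obtain $d^\circ$ from $d$ by replacing each write to a variable of $\Gamma$ by $\skipc$, and every other assignment or havoc that does not occur in $\nest_\ell$ by $\dogc{\true\gcto\skipc}$.

We show by induction that for each judgment $d\sep d':\rspec\cP\cQ$ of the derivation, the $\forall\forall$ judgment $d^\circ\sep d'^\circ:\rspec{\cP^\circ}{\cQ^\circ}$ has a linear derivation in $\mathrm{RHL}_1$. The root is unchanged by the translation, so this contradicts Theorem~\ref{thm:lower}.
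\begin{itemize}
\item Instances of \rn{Left} and \rn{Right} become valid one-sided judgments. Indeed, the translated primitive diverges, or is an assignment of $\nest_\ell$ and so does not mention $\Gamma$, or is $\skipc$. In the last case the translated precondition implies $\cP^\circ$.
\item Instances of \rn{Seq}, \rn{If}, \rn{Conseq}, \rn{Disj} and \rn{False} become instances of the same rules.
\item The premise and conclusion of \rn{Ghost} have the same translation.
\item For \rn{Rewrite}, consider the traces of $d$ that use only writes to $\Gamma$ and assignments of $\nest_\ell$. The traces of $d^\circ$ are obtained from these by deleting the writes and holding $\Gamma$ at its initial values, since no guard mentions $\Gamma$. So by Lemma~\ref{lem:traces}, $d\simeq d_1$ implies that $d^\circ$ and $d_1^\circ$ have the same traces.
\item For \rn{Do}, use the $\forall\forall$ rule with invariant $\cQ^\circ$ and alignment conditions $(\cQ\land\cL)^\circ$ and $(\cQ\land\cR)^\circ$. The side condition is inherited, and the one-sided premises are the translated ones. The joint premises follow by \rn{Conseq}, because
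\[ \cQ^\circ\land\neg(\cQ\land\cL)^\circ\land\neg(\cQ\land\cR)^\circ\ \imp\ (\cQ\land\neg\cL\land\neg\cR)^\circ . \]
In ERHL+, the translated right-only premises are valid for every $v$, by the induction hypothesis. Taking the union of their preconditions shows that the required right-only premise is valid, so it is an axiom of $\mathrm{RHL}_1$.\qedhere
\end{itemize}
\end{proof}

Reading a derivation upward, only \rn{Rewrite} introduces guards. So no proof of alignment completeness for RHL+ or ERHL+ can make do with rewrites such as unrolling, splitting or tiling loops on conditions over the source variables. It must introduce new state and make the control flow depend on it.

\section{Related work}\label{sec:related}

Alignment completeness was introduced by Nagasamudram and Naumann~\cite{NN21}. Their proofs use no rewriting but cover special forms of automata, such as sequential and lockstep products. The general $\forall\forall$ result appeared in~\cite{BNN22} and, with the $\forall\exists$ result, in~\cite{NBN}. Rule \rn{Do} goes back to Beringer~\cite{Beringer}. Our proof of Theorem~\ref{thm:erhl} follows the plan of~\cite{NBN} and uses their normal form theorem. They also observe that a program can be made control deterministic using havoc and an extra variable, and they report that ERHL+ is Cook complete without control determinacy. The new ingredient is Lemma~\ref{lem:pick}, which justifies such a havoc inside the logic while keeping the given assertions. A later paper~\cite{NBKN} conjectures alignment completeness for a variant of ERHL+ with failure, which we do not treat.

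The judgment of \RHLat{} is not new. Placing the remaining right program in the assertions is a technique of Turon, Dreyer and Birkedal~\cite{Turon}, among others. Wu, Wu and Cao~\cite{Wu} study it for sequential $\forall\exists$ properties, including examples whose loops do not match. Our rules for $\shift$ resemble the leads-to rules of UNITY~\cite{CM}. What we add is Theorem~\ref{thm:at}, and we know of no earlier alignment completeness result for logics of this kind. Other logics with richer judgments include that of D'Osualdo, Farzan and Dreyer~\cite{DFD} and the relatively complete logic of Dardinier, Martin\v{c}ek and M\"uller~\cite{DMM}, which supports state-dependent alignment of loops. Theorem~\ref{thm:lower} does not apply to these.

Incompleteness due to weak assertion languages was shown for Hoare logic by Wand~\cite{Wand}. Shemer et al.~\cite{Shemer} show that a particular alignment may have no linear invariant although another has one. Theorem~\ref{thm:lower} instead ranges over all schematic rules of bounded width. Two classical results have a similar flavor. Auxiliary variables are needed in the method of Owicki and Gries~\cite{OG}, and they are needed to structure flowcharts while preserving their traces~\cite{KTs}.

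\section{Future work}\label{sec:future}

Theorem~\ref{thm:erhl} retains the finite support hypothesis of~\cite{NBN}, which supplies fresh variables. We have not determined whether ERHL+ can do without it. Corollary~\ref{cor:ghost} shows that ghost variables must steer control, but it does not show that all loops must be merged into one. Theorem~\ref{thm:lower} concerns $\forall\forall$ rules that do not discharge hypotheses, and in mode $\forall\exists$ our lower bound covers only the rules of ERHL+. We have not addressed the entailment completeness problem of \cite[\S11]{NBN}.

\section{Conclusion}\label{sec:concl}

ERHL+ needs neither control determinacy nor additional rules to be alignment complete. Rewriting and ghost variables can be dropped altogether, in both modes, once assertions may name the remaining right program. For the usual $\forall\forall$ judgment, no finite set of schematic rules can take the place of ghost variables, even with unrestricted KAT rewriting.

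\begin{thebibliography}{99}
\small
\bibitem{BNN22} A. Banerjee, R. Nagasamudram and D. A. Naumann. Making relational Hoare logic alignment complete. arXiv:2212.10338, 2022.
\bibitem{Benton} N. Benton. Simple relational correctness proofs for static analyses and program transformations. POPL, 2004.
\bibitem{Beringer} L. Beringer. Relational decomposition. ITP, 2011.
\bibitem{CM} K. M. Chandy and J. Misra. \emph{Parallel Program Design: A Foundation}. Addison-Wesley, 1988.
\bibitem{Cooper} D. C. Cooper. Theorem proving in arithmetic without multiplication. \emph{Machine Intelligence} 7, 1972.
\bibitem{DMM} T. Dardinier, M. Martin\v{c}ek and P. M\"uller. Hyper Hoare logic, relationally (extended version). arXiv:2612.08364, 2026.
\bibitem{DFD} E. D'Osualdo, A. Farzan and D. Dreyer. Proving hypersafety compositionally. OOPSLA, 2022. arXiv:2209.07448.
\bibitem{Floyd} R. W. Floyd. Assigning meanings to programs. \emph{Proc. Symposia in Applied Mathematics} 19, 1967.
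\bibitem{Francez} N. Francez. Product properties and their direct verification. \emph{Acta Informatica} 20, 1983.
\bibitem{Kozen} D. Kozen. Kleene algebra with tests. \emph{ACM TOPLAS} 19(3), 1997.
\bibitem{KT} D. Kozen and J. Tiuryn. Substructural logic and partial correctness. \emph{ACM TOCL} 4(3), 2003.
\bibitem{KTs} D. Kozen and W.-L. D. Tseng. The B\"ohm--Jacopini theorem is false, propositionally. MPC, 2008.
\bibitem{NBKN} R. Nagasamudram, A. Banerjee, J. Kanjamala and D. A. Naumann. Forall-exists relational verification by filtering to forall-forall. arXiv:2509.04777.
\bibitem{NBN} R. Nagasamudram, A. Banerjee and D. A. Naumann. Alignment complete relational Hoare logics for some and all. \emph{Logical Methods in Computer Science} 21(4):21, 2025. arXiv:2307.10045.
\bibitem{NN21} R. Nagasamudram and D. A. Naumann. Alignment completeness for relational Hoare logics. LICS, 2021. arXiv:2101.11730.
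\bibitem{OG} S. Owicki and D. Gries. An axiomatic proof technique for parallel programs I. \emph{Acta Informatica} 6, 1976.
\bibitem{Shemer} R. Shemer, A. Gurfinkel, S. Shoham and Y. Vizel. Property directed self composition. CAV, 2019. arXiv:1905.07705.
\bibitem{Turon} A. Turon, D. Dreyer and L. Birkedal. Unifying refinement and Hoare-style reasoning in a logic for higher-order concurrency. ICFP, 2013.
\bibitem{Wand} M. Wand. A new incompleteness result for Hoare's system. \emph{Journal of the ACM} 25(1), 1978.
\bibitem{Wu} S. Wu, X. Wu and Q. Cao. Encode the $\forall\exists$ relational Hoare logic into standard Hoare logic. arXiv:2504.17444, 2025.
\end{thebibliography}

\end{document}
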